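\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{problem}[theo]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\proof}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{The lines of principal action\\ of a Michell truss in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The lightest structure that balances a given system of forces is described by Michell's problem, a convex problem for a matrix valued measure. Bouchitt\'e, Gangbo and Seppecher asked whether the minimum is attained by a superposition of curved bars of class $C^{1,1}$. We prove that it is, in the plane, for every finite system of forces, and more generally when the support of the load has zero length. For an arbitrary load the same description holds outside its support. The bars in tension and in compression are orthogonal, they satisfy Hencky's relations, and their curvature is at most the inverse of the distance to the load. The proof adapts Loeper's approach to the regularity of action minimizing solutions of the Euler-Poisson system.
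\end{abstract}

\section{Introduction}
A truss is an assembly of bars, each in tension or in compression. If all bars work at the same limit stress, the volume of material is proportional to the sum of their lengths multiplied by the absolute values of their axial forces. In 1904 Michell \cite{Mi} looked for the truss of least volume that balances given forces. His solutions are in general not finite trusses. Already for three forces they contain circular arcs, held by a continuum of spokes. Since then optimal structures have been sought as nets made of two orthogonal families of curves, the {\it lines of principal action}. The existence theory, however, only provides a measure. The purpose of this paper is to prove that in the plane the curves exist.

\subsection{Definition of Michell's problem}
The load is a non-zero, compactly supported measure $f$ on $\R^d$ with values in $\R^d$. It is balanced, which means that $\langle f,r\rangle=0$ for every rigid field $r(x)=a+Ax$ with $A$ skew-symmetric. Tension and compression are described by two finite measures $\sigma^+,\sigma^-$ with values in the non-negative symmetric matrices.

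\begin{problem}\label{P1}
Minimize $\int \tr\sigma^+ +\int\tr\sigma^-$ among all such pairs that satisfy
$$-\Div(\sigma^+-\sigma^-)=f \quad\text{in }{\cal D}'(\R^d).$$
The infimum is denoted by $K$.
\end{problem}

A curve $c$ with unit tangent $\tau$, under unit tension, carries the stress $\sigma^c=\tau\otimes\tau\,ds$. To a positive measure $\gamma$ on the set of curves we associate $\sigma_\gamma=\int\sigma^c\,d\gamma(c)$. Bouchitt\'e, Gangbo and Seppecher \cite{BGS} proposed to minimize the volume directly among measures on $C^{1,1}$ curves. The infimum is still $K$, and they left open whether it is attained:

\begin{problem}\label{P2}
Find two measures $\gamma^+,\gamma^-$ on the set of $C^{1,1}$ curves such that $(\sigma_{\gamma^+},\sigma_{\gamma^-})$ is a solution of Problem \ref{P1}.
\end{problem}

\subsection{Motivations}
There are two reasons to study this question.

The first comes from structural design. The classical theory \cite{Hemp,SK,LSG} assumes a piecewise smooth net, shows that it obeys the rules found by Hencky \cite{He} for slip lines in plasticity, and constructs many explicit solutions. Problem \ref{P1} itself has been derived from elasticity as a limit of vanishing mass \cite{Ol,BIR}. Straight members are known to suffice in two related problems, namely webs under tension only \cite{Mil,BMMS} and grillages \cite{BB}. For scalar perfect plasticity the characteristics, which are straight, have been analyzed in \cite{BF}. To our knowledge Problem \ref{P2} has remained open, even for finitely many forces in the plane.

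The second is the regularity theory of degenerate convex problems. Loeper \cite{Lo}, continuing work of Brenier \cite{Br} and of Evans and Gomes \cite{EG}, showed that action minimizing solutions of the Euler-Poisson system are more regular than their equations suggest. We use two of his arguments. Comparing the minimizer with translates of the dual solution gives an $H^1$ estimate {\it with respect to the optimal measure}. Next, a Riccati inequality holds along the trajectories; as these exist up to the ends of the time interval, it cannot blow up, and this gives an interior bound that does not depend on the data. Here the lines of principal action play the role of the trajectories, and the load plays the role of the initial and final times. The new difficulties are that the lines are not given in advance and that they may end anywhere. As in \cite{Lo}, we overcome them by going through a discretized problem and selecting a special solution. Our final bound is also analogous to the Lipschitz estimate for the transport rays in Monge's problem \cite{CFM}.

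\subsection{Organization of the paper}
The results are stated in section 2, and section 3 recalls the dual problem. Section 4 contains the second variation estimate and the proof of Theorem \ref{T1}. In section 5 we replace the tension and the compression by nets of curves. In section 6 we derive the optimality equations along these curves, and in section 7 we bound their curvature. Theorem \ref{T2} is proved in section 8. Formal versions of the two main arguments are given in paragraphs 4.1 and 7.1.

\section{Results}
\subsection{Notation}
\begin{itemize}
\item[] We let $\Sigma$ be the support of $f$ and $\Omega=\R^d\setminus\Sigma$. We write $A:B=\tr(A^tB)$, and $e(u)$ is the symmetric part of $\nabla u$. In the plane, $J$ is the rotation by $\pi/2$.
\item[] A curve is a non-constant Lipschitz map $x:[0,\ell]\to\R^2$ parametrized by arc length. We set $\tau=\dot x=(\cos\theta,\sin\theta)$, $n=J\tau$, and $\kappa=\dot\theta$ when it exists. Distances between curves are computed on their constant speed parametrizations over $[0,1]$.
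\item[] If $\tau$ has bounded variation, then
\begin{equation}\label{divc}
\Div\sigma^c=\tau(0)\delta_{x(0)}-\tau(\ell)\delta_{x(\ell)}+x_\#D\tau .
\end{equation}
We set $\mu^c=\delta_{x(0)}+\delta_{x(\ell)}+x_\#|D\tau|$ and $\mu_\gamma=\int\mu^c\,d\gamma$. This measure counts the ends and the turning of the curves, and $|\Div\sigma_\gamma|\le\mu_\gamma$.
\end{itemize}

\subsection{Statement of the Theorems}
The first result concerns every solution, in any dimension.

\begin{theo}\label{T1}
Let $(\sigma^+,\sigma^-)$ be a solution of Problem \ref{P1}. In $\Omega$, the distribution $g=\Div\sigma^+=\Div\sigma^-$ is a Radon measure. It has a locally square integrable density with respect to $\tr\sigma^++\tr\sigma^-$.
\end{theo}

The second is our main result.

\begin{theo}\label{T2}
Let $d=2$. There exist a solution $(\sigma^+,\sigma^-)$ of Problem \ref{P1} and two $\sigma$-finite measures $\gamma^\pm$, carried by simple $C^{1,1}$ curves contained in $\Omega$, with the following properties.
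\begin{enumerate}
\item We have $\sigma^\pm=\sigma_{\gamma^\pm}$ in $\Omega$, and $\mu_{\gamma^\pm}$ is locally finite in $\Omega$.
\item If ${\cal H}^1(\Sigma)=0$, in particular if $f$ is a finite system of forces, then $\sigma^\pm=\sigma_{\gamma^\pm}$ in $\R^2$. Thus Problem \ref{P2} has a solution.
\item Along each curve, for almost every $s$,
$$|\kappa(s)|\le\frac1{\dist(x(s),\Sigma)} .$$
\item A curve of $\gamma^+$ and a curve of $\gamma^-$ are orthogonal wherever they meet. There is a function $\omega$, defined on the union of the curves, such that $\omega-2\theta$ is constant on each curve of $\gamma^+$ and $\omega+2\theta$ is constant on each curve of $\gamma^-$.
\end{enumerate}
\end{theo}

{\it Remark 1.} Point 4 is the system of Hencky's relations. The function $\omega$ is the local rotation of the dual displacement.

{\it Remark 2.} Equality holds in point 3 for Michell's solution with three parallel forces \cite{Mi}, whose arcs are centered at the middle force.

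{\it Remark 3.} The theorem describes a selected solution. Where the structure is stretched in all directions, the stress is very far from unique.

{\it Remark 4.} We do not solve Problem \ref{P2} in dimension three. In the plane, when ${\cal H}^1(\Sigma)>0$, we say nothing about the part of the stress carried by $\Sigma$.

\section{Existence of a minimizer and the dual problem}
The content of this section is classical (see \cite{BGS}). We include the proof in the form that we need. Let $G_t$ be the heat kernel. For a displacement $u$ we set
$$u_t=G_t*u,\qquad E_t=e(u_t),\qquad M_t^\pm=I\mp E_t .$$

\begin{prop}\label{dual}
Problem \ref{P1} has a solution. There is a continuous field $u$, with at most quadratic growth, such that $-I\le e(u)\le I$ and, for every solution,
\begin{equation}\label{gap}
\int\sigma^+:M_t^++\int\sigma^-:M_t^-\longrightarrow0\quad\text{as }t\to0 .
\end{equation}
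\end{prop}

\proof Let $m$ be the supremum of $\langle f,\phi\rangle$ over all $\phi\in C_c^\infty$ with $-I\le e(\phi)\le I$. Clearly $m\le K$. Apply the inequalities of Korn and Morrey on the balls $B_{2^k}$. They show that, after subtraction of rigid fields, these $\phi$ are locally equi-H\"older and bounded by $C(1+|x|^2)$. Hence $m<\infty$, and a maximizing sequence $\phi_j$ converges locally uniformly, modulo rigid fields, to some $u$.

By the Hahn-Banach theorem, the linear form $e(\phi)\mapsto\langle f,\phi\rangle$ is represented by a symmetric matrix measure $\sigma$ whose positive and negative parts have total trace $m$. So $K=m$ and the infimum is attained.

For any solution we have $\int(\sigma^+-\sigma^-):e(G_t*\phi_j)=\langle f,G_t*\phi_j\rangle$. Letting $j\to\infty$, we find that the left hand side of (\ref{gap}) equals $K-\langle f,u_t\rangle$, which tends to $0$. \qed

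We fix $u$ for the rest of the paper. The constraint on $e(u)$ says that $w(x)=x+u(x)$ satisfies
\begin{equation}\label{mono}
0\le (w(y)-w(x))\cdot(y-x)\le2|y-x|^2\quad\text{for all }x,y .
\end{equation}

\section{Variations near optimality}
\subsection{Outline}
Formally, $e(u)\tau=\pm\tau$ in every direction $\tau$ charged by $\sigma^\pm$. A translate $u(\cdot+y)$ is again admissible in the dual problem. Away from the load, its duality gap should be of order $|y|^2$. Since the gap controls $|e(u)(x+y)\tau-e(u)(x)\tau|^2$, this is an $H^1$ estimate for $e(u)\tau$ with respect to the optimal measure, like the one obtained for the velocity in \cite[Section 6]{Lo}. We then have $2\sigma^+=(I+e(u))(\sigma^+-\sigma^-)$, and we can take the divergence. To make this rigorous we average the translations against $G_t$.

\subsection{Second variation estimate}
Let $\tau$ be a fixed unit vector. A matrix $0\le M\le2I$ satisfies $|M\tau|^2\le2\,\tau\cdot M\tau$. We also have $\int|\nabla G_t|^2/G_t\le C/t$ and $|\nabla G_t|\le Ct^{-1/2}G_{2t}$. It follows that, for $M_t=M_t^\pm$,
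\begin{equation}\label{ker}
|(\nabla M_t)\tau|^2\le\frac Ct\,\tau\cdot M_t\tau,\qquad
|\tau\cdot(\nabla M_t)\tau|\le\frac C{\sqrt t}\,\tau\cdot M_{2t}\tau,\qquad|\nabla M_t|\le \frac C{\sqrt t}.
\end{equation}

\begin{prop}\label{second}
For every solution of Problem \ref{P1} and every compact set $Q\subset\Omega$ there is a constant $C$ such that, for $0<t\le1$,
\begin{equation}\label{H1}
\int_Q\sigma^+:M_t^++\int_Q\sigma^-:M_t^-\le Ct .
\end{equation}
\end{prop}

\proof Set $\sigma=\sigma^+-\sigma^-$. By diagonalization, write $\sigma^\pm=\int\tau\otimes\tau\,dV^\pm(x,\tau)$ with positive measures $V^\pm$ on $\R^d\times S^{d-1}$. Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $Q$, and let
$${\cal E}(t)=\int\zeta^2(\sigma^+:M_t^++\sigma^-:M_t^-).$$
Then ${\cal E}'(t)=-\int\zeta^2\sigma:e(\Delta u_t)$. We test the equation $\Div\sigma=0$ with the fields $\zeta^2\Delta u_t$ and $(\tr E_t)\nabla\zeta^2$, and we use the identity $\Delta u_t=2\Div E_t-\nabla\tr E_t$. This gives
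$${\cal E}'(t)=\int(\sigma\nabla\zeta^2)\cdot\Delta u_t=2\int(\sigma\nabla\zeta^2)\cdot\Div E_t+\int(\tr E_t)\,\sigma:D^2\zeta^2 .$$
The last integral is bounded. The other one is at most $C\int|\zeta|\,|(\nabla E_t)\tau|\,d(V^++V^-)$. By (\ref{ker}) and the Cauchy-Schwarz inequality,
$${\cal E}'(t)\le C\sqrt{{\cal E}(t)/t}+C .$$
By (\ref{gap}), ${\cal E}(0^+)=0$. Hence $\bar{\cal E}(t)=\sup_{]0,t]}{\cal E}$ satisfies $\bar{\cal E}\le2C\sqrt{t\bar{\cal E}}+Ct$, and (\ref{H1}) follows. \qed

Combining (\ref{ker}) and (\ref{H1}), we get
\begin{equation}\label{H1bis}
\int_{Q\times S^{d-1}}\Big(\frac1t|M_t^\pm\tau|^2+|(\nabla E_t)\tau|^2\Big)dV^\pm\le C
\end{equation}
for all positive measures $V^\pm$ such that $\int\tau\otimes\tau\,dV^\pm\le\sigma^\pm$.

\subsection{Proof of Theorem \ref{T1}}
Let $X\in C_c^\infty(\Omega;\R^d)$. Testing $\Div\sigma=0$ with $(I+E_t)X$ gives
$$\int (I+E_t)\tau\cdot\partial_\tau X\,d(V^+-V^-)=-\int(\partial_\tau E_t)\tau\cdot X\,d(V^+-V^-).$$
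By (\ref{H1bis}), $(I+E_t)\tau$ tends to $2\tau$ in $L^2_{loc}(V^+)$ and to $0$ in $L^2_{loc}(V^-)$. So the left hand side tends to $2\int\sigma^+:\nabla X$. The right hand side is bounded by $C\|X\|_{L^2(V^++V^-)}$, where $C$ depends only on a compact set containing the support of $X$. The theorem follows. \qed

\section{A discretized problem for nets under tension}
From now on $d=2$.

\begin{defi}
A family of curves is non-crossing if one cannot find two sub-arcs that are graphs over the same segment, in some Cartesian coordinates, of functions whose difference is positive at one end of the segment and negative at the other.
\end{defi}
In such a family, two $C^1$ arcs that meet at interior points are tangent there. Our goal in this section is the following result.

\begin{prop}\label{cable}
Let $\sigma\ge0$ be a compactly supported matrix measure such that $g=\Div\sigma$ is a finite measure. There is a finite measure $\gamma$, carried by a bounded non-crossing family of curves with tangents of bounded variation, such that
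$$\Div\sigma_\gamma=g,\qquad\mu_\gamma\le5|g| .$$
In particular $\int\tr\sigma_\gamma=-\int x\cdot dg=\int\tr\sigma$.
\end{prop}

\subsection{Construction of approximate trusses}
Let $A=\sigma*\eta_\epsilon+\epsilon\chi I$, where $\eta_\epsilon$ is a mollifier and $\chi\in C_c^\infty$ is a fixed cut-off function equal to $1$ near the support of $\sigma$. Every positive definite matrix lies in the interior of a cone spanned by three matrices $e\otimes e$ with $e\in\mathbb Z^2$. Using a partition of unity in the space of matrices, as in \cite{MW}, we can write $\sigma*\eta_\epsilon+\epsilon I$ as a finite combination of such matrices with smooth non-negative coefficients. After multiplication by $\chi$ we obtain
$$A=\sum_k a_k(x)\,e_k\otimes e_k,\qquad 0\le a_k\in C_c^\infty .$$
For $z\in\lambda\mathbb Z^2$, put the tension $\lambda|e_k|a_k(z)$ in the segment $[z,z+\lambda e_k]$. The divergence of this truss is a sum of Dirac masses, and the mass at $z$ is $\lambda^2(\Div A(z)+O(\lambda))$.

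Let $\lambda\to0$ and then $\epsilon\to0$. We obtain finite trusses under tension, with nodes in a fixed ball $B_R$, whose divergences $g_N$ satisfy $g_N\rightharpoonup g$ and $|g_N|\rightharpoonup|g|$.

\subsection{Selection of a special truss}
Fix $N$. Call bar a segment that joins two nodes and contains no other node. The trusses made of bars, with non-negative tensions and divergence $g_N$, form a non-empty set. It is compact because they all have the same volume. We choose one that maximizes $\int\sigma:(Jx\otimes Jx)$. This is a form of the envelope construction for Airy functions used in \cite{Mil}.

\begin{lemme}
In this truss the bars with positive tension meet only at nodes. Those leaving a given node lie in a closed half-plane.
\end{lemme}

\proof Otherwise some point $z$ is interior to a convex polygon $P$ whose vertices are joined to $z$ by loaded segments. Either $z$ is a node and $P$ is the convex hull of its neighbors, or $z$ is the crossing point of two bars and these are the diagonals of $P$.

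Let $\phi$ vanish outside $P$ and have as graph over $P$ the cone with apex $(z,1)$. The measure $\cof D^2\phi$ is divergence free. It is a truss with positive tensions on the sides of $P$ and negative tensions on the segments from $z$ to the vertices. In the second case, equilibrium at $z$ shows that the two halves of each diagonal have the same tension. We may therefore add a small positive multiple of $\cof D^2\phi$ to our truss. Since
$$\int\cof D^2\phi:(Jx\otimes Jx)=\int D^2\phi:(x\otimes x)=6\int\phi>0,$$
this contradicts maximality. \qed

\subsection{Decomposition into curves}
Consider a node where $g_N$ has the mass $G$. In suitable coordinates, the bars leaving it have directions $(\pm\cos\varphi_k,\sin\varphi_k)$ with $0\le\varphi_k\le\pi/2$, and tensions $T_k$. Let $P_+$ and $P_-$ be the total tensions of the bars going to the right and to the left; a vertical bar is assigned to one side. Since $1-\cos\varphi_k\le\sin\varphi_k$,
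\begin{equation}\label{node}
\sum T_k\varphi_k\le\frac\pi2|G|,\qquad|P_+-P_-|\le2|G| .
\end{equation}

Replace each bar by a very thin band of parallel strands, indexed by $[0,T_k]$ with the Lebesgue measure. Near the node, order the strands on each side starting from the horizontal. Join the strands of equal rank on the two sides by nested arcs. The remaining strands, of measure $|P_+-P_-|$, end at the node. In this way the strands form disjoint simple paths, which may be closed or infinite. Each of them follows a polygonal line of the truss.

We now cut these paths at random. A passage through a node with turning angle $\vartheta\in[0,\pi]$ is cut with probability $\vartheta/\pi$, independently of the other passages; closed paths are unrolled first. A curve in $B_R$ satisfies
\begin{equation}\label{len}
\ell=[\tau\cdot x]_0^\ell-\int x\cdot D\tau\le R\big(2+|D\tau|([0,\ell])\big).
\end{equation}
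So a half-infinite path has infinite turning, and all the pieces are almost surely finite.

Let $\gamma_N$ be the expected measure of the polygonal lines followed by the pieces. Then $\sigma_{\gamma_N}$ is our truss. By (\ref{node}), at each node the unpaired strands contribute at most $2|G|$ ends, the cuts at most $|G|$ ends, and the turning is at most $\frac\pi2|G|$. Hence $\mu_{\gamma_N}\le5|g_N|$. Finally, a piece survives a total turning $\Lambda$ with probability at most $e^{-\Lambda/\pi}$. The $\gamma_N$-measure of the curves with turning larger than $\Lambda$ is therefore at most $Ce^{-\Lambda/\pi}$.

\subsection{Passage to the limit}
By (\ref{len}), the curves in $\bar B_R$ with turning at most $\Lambda$, together with the constant curves, form a compact set for uniform convergence. On this set uniform convergence implies convergence of the derivatives in $L^1$. So $c\mapsto\sigma^c$ is continuous and $c\mapsto\mu^c$ is lower semi-continuous, both being set to $0$ on constant curves. Thanks to the exponential bound, a subsequence of $\gamma_N$ converges narrowly to a measure $\gamma$ with $\sigma_{\gamma_N}\rightharpoonup\sigma_\gamma$ and $\mu_\gamma\le5|g|$. We discard the constant curves.

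It remains to check that the support of $\gamma$ is non-crossing. Suppose that two sub-arcs cross as in the definition. Then neither contains an endpoint of the other. By a degree argument, any two paths uniformly close to them intersect. If the bands are thin enough, we can take for these paths two arcs of strands of the same truss, for $N$ large. But two such arcs intersect only if they overlap, and then one contains an endpoint of the other. This is impossible for $N$ large, and Proposition \ref{cable} is proved. \qed

\section{Optimality equations along the lines}
Let $\gamma^\pm$ be measures on curves with tangents of bounded variation, such that $\sigma_{\gamma^\pm}\le\sigma^\pm$ for some solution of Problem \ref{P1}. Their curves will be called {\it tension lines} and {\it compression lines}, and we discard negligible sets of lines as we go along. We set $v^\pm=\tr\sigma_{\gamma^\pm}$.

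We use the sequence $t_i=2^{-i}$ and write $u_i,E_i,M_i^\pm$ for the corresponding fields, with $\nabla u_i=E_i+\omega_iJ$. By (\ref{H1}), almost every line satisfies, for all compact sets $Q\subset\Omega$,
\begin{equation}\label{BC}
\sum_i t_i^{-3/4}\int_{\{x(s)\in Q\}}\tau\cdot M_i^\pm\tau\,ds<\infty .
\end{equation}

\subsection{Orthogonality}
\begin{lemme}\label{tight}
At every point $x(s)\in\Omega$ of a line, endpoints included, and for each one-sided tangent $\tau_0$ at this point, $M_i^\pm(x(s))\tau_0\to0$.
\end{lemme}

\proof Consider the arc of length $\epsilon\sqrt{t_i}$ that starts from $x(s)$ on the given side. By (\ref{BC}), the average of $\tau\cdot M_i^\pm\tau$ on this arc tends to $0$. By (\ref{ker}), this average differs from $\tau_0\cdot M_i^\pm(x(s))\tau_0$ by at most $C\epsilon+o(1)$. As $\epsilon$ is arbitrary and $0\le M_i^\pm\le2I$, the lemma follows. \qed

Introduce the Borel sets
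$$F^\pm=\{x:\ \det M_i^\pm(x)\to0\},\qquad F=F^+\cap F^- .$$
In $\Omega$ the tension lines lie in $F^+$ and the compression lines lie in $F^-$. On $F$ the eigenvalues of $E_i$ tend to $1$ and $-1$. So at a point of $F\cap\Omega$ that lies on a line,
\begin{equation}\label{frame}
E_i\to\pm(\tau\otimes\tau-n\otimes n).
\end{equation}
Hence {\it lines of opposite signs meet only on $F$ and are orthogonal there, while lines of the same sign that meet on $F$ are tangent.}

\subsection{Derivation of Hencky's relations}
\begin{prop}\label{hencky}
Let $U\subset\Omega$ be open. Assume that, in $U$, the lines have continuous tangents and $x_\#|D\tau|$ is carried by $F$. Then there are fields $H^\pm\in L^2_{loc}(U;v^\pm)$, vanishing outside $F$, such that the following holds on every closed arc of a line contained in $U$.
\begin{enumerate}
\item The arc is of class $H^2$, and $\dot\tau=H^\pm(x)$.
\item The limit $\omega=\lim\omega_i$ exists at every point of the arc, and
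\begin{equation}\label{hen}
\frac d{ds}u(x(s))=\pm\tau+\omega n,\qquad\omega\mp2\theta=\text{constant}.
\end{equation}
\end{enumerate}
\end{prop}

\proof We write $M_i$ for $M_i^\pm$. Along the arc,
$$D(M_i\tau)=(\partial_\tau M_i)\tau\,ds+M_iD\tau .$$
The function $M_i\tau$ is bounded and tends to $0$. The measure $D\tau$ is parallel to $n$ and carried by $F$, so $M_iD\tau\to2D\tau$ by (\ref{frame}). Therefore $(\partial_\tau M_i)\tau\to-2D\tau$ in the sense of distributions.

Let $V^\pm$ be the image of $ds\,d\gamma^\pm$ by $(x,\tau)$. By (\ref{H1bis}), the functions $(\partial_\tau M_i)\tau$ are bounded in $L^2_{loc}(V^\pm)$, and they are even in $\tau$. By Mazur's lemma, suitable convex combinations of the tails of this sequence converge in $L^2_{loc}(V^\pm)$ to an even function $-2H^\pm(x,\tau)$. A subsequence then converges in $L^2$ on the arcs of almost every line. Thus $D\tau=H^\pm(x,\tau)\,ds$. This function vanishes outside $F$, and on $F$ the vector $\tau$ is determined by $x$ up to its sign. This proves point 1.

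For point 2 we use the compatibility relation
$$\partial_\tau\omega_i=n\cdot(\partial_\tau E_i)\tau-\tau\cdot(\partial_nE_i)\tau .$$
The last term tends to $0$ in $L^1$ of the arc, by (\ref{ker}) and (\ref{BC}). The first term is equal to
$$\mp\Big[\frac d{ds}(n\cdot M_i\tau)-\kappa\,(n\cdot M_in-\tau\cdot M_i\tau)\Big].$$
Recall that $\kappa=0$ almost everywhere outside $F$. By Lemma \ref{tight} and (\ref{frame}), for all $s_1,s_2$,
$$\omega_i(x(s_2))-\omega_i(x(s_1))\to\pm2(\theta(s_2)-\theta(s_1)),$$
and these differences are uniformly bounded. On the other hand,
$$u_i(x(s_2))-u_i(x(s_1))=\int_{s_1}^{s_2}(E_i\tau+\omega_in)\,ds,$$
and the left hand side converges. Choosing $s_2$ such that $\int_{s_1}^{s_2}n\,ds\ne0$, we see that $\omega_i(x(s_1))$ converges. Then (\ref{hen}) follows. \qed

\section{Bound on the curvature}
\subsection{Formal bound}
Consider a smooth orthogonal net, and let $k$ be the curvature of the tension lines. Follow a compression line in the direction of their centers of curvature. Hencky's relations imply the Riccati equation
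$$\dot k=k^2 .$$
Each curved tension line adds to the force carried by the compression line, so the latter cannot end before it reaches the load. Since $k$ does not blow up on the way, $k\le1/\dist(x,\Sigma)$. This is the counterpart of the argument of \cite[Section 8.1]{Lo}.

In the rigorous proof we cannot differentiate across the lines. We compare instead two neighboring lines, for which we find a quantity that is affine up to small errors and is comparable to their distance.

\subsection{Construction of a special solution}
Fix a solution $(\sigma^+,\sigma^-)$ and let $g$ be as in Theorem \ref{T1}. Let $U$ be an open set with compact closure in $\Omega$, and let $\chi\in C_c^\infty(\Omega;[0,1])$ be equal to $1$ on $U$. By Theorem \ref{T1} we may apply Proposition \ref{cable} to $\chi\sigma^\pm$. We obtain finite measures $\gamma^\pm$ such that
\begin{equation}\label{special}
\tilde\sigma^\pm=\sigma_{\gamma^\pm}+(1-\chi)\sigma^\pm
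\end{equation}
has the same divergence and the same total trace as $\sigma^\pm$. It is thus another solution, and section 6 applies to $\gamma^\pm$.

In $U$ we have $|g|\le\mu_{\gamma^\pm}\le5|g|$. Since $\mu_{\gamma^\pm}$ is carried there by $F^\pm$, we conclude that
\begin{equation}\label{onF}
|g|,\ \mu_{\gamma^+}\text{ and }\mu_{\gamma^-}\text{ are carried by }F\text{ in }U .
\end{equation}
By (\ref{frame}), the only corners of the lines in $U$ are therefore cusps, where $\tau$ changes into $-\tau$. Each line has finitely many of them. We cut the lines at these points, which changes neither $\sigma_{\gamma^\pm}$ nor $\mu_{\gamma^\pm}$. Proposition \ref{hencky} now applies in $U$. The rest of this section proves:

\begin{prop}\label{curv}
For $v^\pm$-almost every $x\in U$, $\ |H^\pm(x)|\le1/\dist(x,\partial U)$.
\end{prop}
Changing $(f,u)$ into $(-f,-u)$ exchanges the two signs, so it is enough to consider $H^+$.

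\subsection{Continuation of the compression lines}
On $U\times S^1$ we define the measures
$$S^\pm=\int\big(\delta_{(x(0),\tau(0))}+\delta_{(x(\ell),-\tau(\ell))}\big)d\gamma^\pm,\qquad
B=|H^+|v^+\otimes\delta_{H^+/|H^+|}.$$
We denote by $\check S$ the image of a measure $S$ under $\tau\mapsto-\tau$. By (\ref{divc}),
$$H^+v^++\int\tau\,dS^+=g=H^-v^-+\int\tau\,dS^-\quad\text{in }U .$$
All terms are carried by $F$. We project them on the direction of compression, which is given by (\ref{frame}), and get
$$H^+v^+=\int\tau\,dS^- .$$
Above each point $x$, the measures $S^-$ and $B$ charge at most two opposite directions, and $B$ charges only one. Hence $S^--\check S^-=B-\check B$, with $B$ and $\check B$ mutually singular. In other words
\begin{equation}\label{balance}
S^-=B+\Lambda,\qquad\check S^-=\check B+\Lambda,\qquad\Lambda\ge0 .
\end{equation}

Let $\hat\gamma$ be the sum of $\gamma^-$ and of its image under reversal of orientation. In $U$, its initial data $(x(0),\tau(0))$ have the law $S^-$ and its final data have the law $\check S^-$.

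Fix an open set $W$ with compact closure in $U$. We construct a random concatenation of compression lines, which we call a {\it chain}. The initial datum is distributed according to $B$ restricted to $W$. We choose a line with this datum, using the disintegration of $\hat\gamma$, and we follow it. If it leaves $W$, we stop at the first exit. Otherwise, at its final datum, we stop with probability $d\check B/d\check S^-$ and say that the chain has a {\it free end}. If we do not stop, we repeat the procedure from this datum.

Let $S_k$ be the law of the initial datum of the $k$-th line. Then $S_1\le B$. If $S_1+\dots+S_k\le S^-$, then (\ref{balance}) gives $S_2+\dots+S_{k+1}\le\Lambda$. By induction $\sum_kS_k\le S^-$, so the sum of the laws of all the lines used is at most $\hat\gamma$. We have obtained a finite measure $\Pi$ on chains with the following properties.
\begin{itemize}
\item Almost every chain consists of finitely many arcs of compression lines, joined at points of $F$. It is of class $H^2$.
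\item By (\ref{hen}), along a chain $\frac d{ds}w=\omega n$, and $\alpha=\omega+2\theta$ is constant.
\item The initial data have the law $B$ restricted to $W$. The data $(x(\ell),-\tau(\ell))$ at the free ends have a law bounded by $B$.
\end{itemize}

\subsection{Comparison of two neighboring chains}
Let $r>0$ and $\kappa_0\ge0$. We say that $(p,e)$ is {\it $(r,\kappa_0)$-attached} if there is an arc $T:[-r,r]\to U$ of a tension line, suitably oriented, with $T(0)=p$, $\dot T(0)=Je$, and
\begin{equation}\label{att}
\kappa_0<\frac{\theta_T(0)-\theta_T(y)}y\le\frac1{10r}\quad\text{for }0<|y|\le r .
\end{equation}
For $B$-almost every $(p,e)$ there is a tension line through $p$ whose angle is differentiable there, with $\dot\tau=|H^+(p)|e$. Such a datum is $(r,\kappa_0)$-attached for every $\kappa_0<|H^+(p)|$, provided $r$ is small enough.

Let ${\cal G}$ be a set of chains of positive outer $\Pi$-measure whose initial data are $(r,\kappa_0)$-attached, with the same $r$ and $\kappa_0$. A fixed chain is $v^+$-negligible, since the tension lines meet it orthogonally. By Fubini's theorem, for $\Pi\otimes\Pi$-almost every pair of chains, neither contains the initial point or the free end of the other. As $H^2$ is separable, we can find $c$ and $c_j$ in ${\cal G}$ such that $c_j\to c$ in $H^2$ and each pair $(c,c_j)$ has this property.

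The quantities related to $c_j$ carry a prime, and the symbol $o(\cdot)$ refers to $j\to\infty$. We choose the determinations of the angles so that $\theta'\to\theta$, and we set $\beta=\alpha'-\alpha$. Away from the endpoints, the normal to $c$ at $x(s)$ meets $c_j$ at a unique point with parameter $s'$ close to $s$. We write this point as
$$z(s)=x'(s')=x(s)+h(s)n(s).$$

\begin{lemme}\label{start}
There is $s_0=o(1)$ such that $h$ is defined on $[s_0,L]$, for any fixed $L<\ell$ and $j$ large. We have $h(s_0)\ne0$ and
\begin{equation}\label{beta}
\beta=-4\kappa_jh(s_0)(1+o(1)),\qquad\kappa_0<\kappa_j\le\frac1{10r}.
\end{equation}
Moreover $h$ does not vanish at any point interior to both chains.
\end{lemme}

\proof Let $p,p'$ be the initial points and $T,T'$ the arcs given by (\ref{att}). Take coordinates in which $c$ starts horizontally to the right. Near $p$, the arcs $T$ and $T'$ are graphs over the vertical axis, with small slopes.

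It is not possible that $p'$ be strictly to the right of $T$ and $p$ strictly to the right of $T'$, because the tension lines are non-crossing. Hence either $c_j$ meets $T$ at a point $T(y)$, or $c$ meets $T'$ at a point $T'(-y)$. Here $y=o(1)$, and $y\ne0$ by the choice of the pair.

In both cases a point $q$ of $c$ and a point $q'$ of $c_j$ are joined by a tension arc of signed length $y$, which is orthogonal to both chains. Along this arc the angle varies by $-\kappa_jy$, with $\kappa_j$ as in (\ref{beta}). By (\ref{hen}), $\omega$ varies by twice this amount. Thus $\beta=-4\kappa_jy$.

We also have $q'-q=y(n(0)+o(1))$. Let $s_0$ be the parameter of $q$ plus $|y|$. For small $s\ge s_0$ we have $(q'-x(s))\cdot\tau(s)<0$, so the normal at $x(s)$ meets $c_j$ beyond $q'$. For larger $s$ it meets $c_j$ because $c_j\to c$ in $C^1$. Finally $h(s_0)=y(1+o(1))$, which gives (\ref{beta}).

Suppose that $h(s)=0$. The two chains then have the same value of $\omega$ at this point, so $\theta'-\theta=\beta/2$ is small and non-zero. They are not tangent, hence the point is not in $F$ and it is not a junction. It is therefore interior to two compression lines that cross, which is excluded. \qed

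\begin{lemme}\label{free}
Almost no chain has a free end.
\end{lemme}

\proof Otherwise, for some $r$, we can choose ${\cal G}$ so that its chains have a free end and both end data are $(r,0)$-attached. By Lemma \ref{start}, $\beta$ and $h(s_0)$ have opposite signs.

Apply the same lemma to the reversed chains. Reversal leaves $\beta$ unchanged and changes the sign of $h$. So $\beta$ and $h(s_1)$ have the same sign, for some $s_1=\ell-o(1)$. But $h$ is continuous and does not vanish on $[s_0,s_1]$, a contradiction. \qed

\subsection{Conclusion of the proof}
By Lemma \ref{free}, almost every chain reaches $\partial W$. Since $W$ is arbitrary, Proposition \ref{curv} is a consequence of the next lemma.

\begin{lemme}
For almost every chain, $|H^+(x(0))|\,\ell\le1$.
\end{lemme}

\proof Otherwise there are $r,\kappa_0,L$ with $\kappa_0L>1$ and a set ${\cal G}$ as above whose chains are longer than $L$. We work on $[s_0,L]$ and set
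$$\varphi(s)=\theta'(s')-\theta(s),\qquad\bar h=\max|h|,\qquad\Phi=\max|\varphi| .$$
Both $\bar h$ and $\Phi$ tend to $0$. The functions $s'$ and $h$ are absolutely continuous. The vector $\dot z=(1-h\kappa)\tau+\dot hn$ is tangent to $c_j$, so that
\begin{equation}\label{hdot}
\dot h=(1-h\kappa)\tan\varphi,\qquad\dot s'=\frac{1-h\kappa}{\cos\varphi}.
\end{equation}
We define
$$a=\tau\cdot(w(z)-w(x))+\omega(x)h,\qquad b=n\cdot(w(z)-w(x)),\qquad Y=b+2h .$$
By (\ref{mono}), $0\le b/h\le2$, that is
\begin{equation}\label{pinch}
2\le Y/h\le4 .
\end{equation}
We have $\frac d{ds}w(z)=\omega(z)J\dot z$ and $\frac d{ds}w(x)=\omega(x)n$. Therefore
$$\dot b=(1-h\kappa)(\omega(z)-\omega(x))-\kappa a .$$
Since $\omega(z)-\omega(x)=\beta-2\varphi$, we obtain
\begin{equation}\label{Ydot}
\dot Y=(1-h\kappa)\big(\beta+2(\tan\varphi-\varphi)\big)-\kappa a .
\end{equation}
We now show that only the constant $\beta$ matters in this equation.

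\medskip\noindent{\it Estimate of $a$.} Fix $s$, take $x(s)$ as origin and $(\tau(s),n(s))$ as basis. The map $\hat w(y)=w(y)-w(0)-\omega(0)Jy$ still satisfies (\ref{mono}), and $\hat w(z)=(a,b)$. Let $q=x(s+\lambda)$, and let $\vartheta$ be the oscillation of $\theta$ between $s$ and $s+\lambda$. By (\ref{hen}),
$$q=\big(\lambda+O(\lambda\vartheta^2),\,O(\lambda\vartheta)\big),\qquad\hat w(q)=\big(O(\lambda\vartheta^2),\,O(\lambda\vartheta)\big).$$
Since $|b|\le2\bar h$, this gives
$$(\hat w(q)-\hat w(z))\cdot(q-z)=-a\lambda\big(1+O(\vartheta^2)\big)+O\big((\bar h+|\lambda|\vartheta)^2\big).$$
Taking $\lambda=\bar h$ and using both inequalities in (\ref{mono}), we get $|a|\le C\bar h$ on $[s_0,L]$.

Now fix a large number $A$. For $s\ge A\bar h$ we can take $\lambda=\pm A\bar h$. The first inequality in (\ref{mono}) then gives $|a|\le C\bar h(1+A\vartheta)^2/A$, where $\vartheta=o(1)$ uniformly in $s$. As $A$ is arbitrary and $\kappa$ is integrable,
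$$\int_{s_0}^L|\kappa a|\,ds=o(\bar h).$$

\noindent{\it Estimate of $\Phi$.} We claim that $\Phi^3=o(\bar h)$. This is clear if $\Phi\le\bar h$, so assume $\Phi>\bar h$ and fix a large number $A$. Since $c_j\to c$ in $H^2$, the $L^2$ norms of $\kappa$ and $\kappa'$ on short intervals are uniformly small. Hence their $L^1$ norms on intervals of length $3A\Phi^2$ are $o(\Phi)$.

Let $I\subset[s_0,L]$ be an interval of length $A\Phi^2$ containing a point where $|\varphi|=\Phi$. By (\ref{hdot}), $s'$ varies by at most $3A\Phi^2$ on $I$. So $\varphi$ keeps its sign on $I$, and $|\varphi|\ge\Phi/2$ there. Integrating the first equation of (\ref{hdot}) over $I$ gives $2\bar h\ge A\Phi^3/2-o(\bar h)$. This proves the claim.

\medskip
We can now integrate (\ref{Ydot}). Using these two estimates and $\beta=o(1)$, we find
$$Y(s)=Y(s_0)+(s-s_0)\beta+o(\bar h)\quad\text{uniformly on }[s_0,L].$$
The function $h$ has a constant sign. Suppose it is positive; otherwise we multiply $h$, $Y$ and $\beta$ by $-1$. Then $\beta<0$, and (\ref{pinch}) gives $2\bar h\le4h(s_0)+o(\bar h)$. Hence $\bar h\le3h(s_0)$. At $s=L$, (\ref{beta}) and (\ref{pinch}) now yield
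$$0\le Y(L)\le4h(s_0)\big(1-\kappa_0L+o(1)\big).$$
This contradicts $\kappa_0L>1$. The lemma and Proposition \ref{curv} are proved. \qed

\section{Proof of Theorem \ref{T2}}
\subsection{Convergence of the special solutions}
We perform the construction of paragraph 7.2 for the sets
$$U_k=\{|x|<k,\ \dist(x,\Sigma)>1/k\},$$
always starting from the same solution. The measure $g$ and the set $F$ do not depend on $k$. By (\ref{onF}), $|g|$ is carried by $F$ in all of $\Omega$.

Let $V_k^\pm$ be the measure on $U_k\times S^1$ that is the image of $ds\,d\gamma_k^\pm$ by $(x,\theta)$. Let $\kappa_k^\pm=H_k^\pm\cdot J\tau$. By integration along the lines, for $\psi\in C_c^1(U_k\times S^1)$,
$$\Big|\int(\tau\cdot\nabla_x\psi+\kappa_k^\pm\partial_\theta\psi)\,dV_k^\pm\Big|\le5\int\sup_\theta|\psi|\,d|g| .$$
The projection of $|\kappa_k^\pm|V_k^\pm$ on $U_k$ is at most $5|g|$. By Proposition \ref{curv}, $|\kappa_k^\pm|\le1/\dist(x,\partial U_k)$.

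Along a subsequence, the solutions (\ref{special}) converge weakly to a pair that satisfies the equilibrium equation and has volume at most $K$. This pair is a solution, and from now on we denote it by $(\sigma^+,\sigma^-)$. We may also assume that $V_k^\pm\rightharpoonup V^\pm$ and $\kappa_k^\pm V_k^\pm\rightharpoonup\kappa^\pm V^\pm$ in $\Omega\times S^1$. Then
$$\sigma^\pm=\int\tau\otimes\tau\,dV^\pm\ \text{ in }\Omega,\qquad|\kappa^\pm|\le\frac1{\dist(x,\Sigma)} .$$
The projection of $|\kappa^\pm|V^\pm$ is at most $5|g|$. The divergence of the vector measure $(\tau,\kappa^\pm)V^\pm$ is a Radon measure on $\Omega\times S^1$.

\subsection{Proof of points 1, 3 and 4}
We use the following result of Smirnov \cite[Theorems A and C]{Sm}.

\begin{theo}
Let $N$ be a compactly supported vector measure on $\R^m$ whose divergence is a finite measure. There is a finite measure $\pi$ on Lipschitz curves of finite length such that $N=\int N_c\,d\pi$ and $|N|=\int|N_c|\,d\pi$. Here $N_c=\dot c\,ds$, and $|N_c|$ is the length measure of $c$.
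\end{theo}

Let $(\phi_l)$ be a locally finite smooth partition of unity in $\Omega$, with compact supports. We apply the theorem to $\phi_l(x)(\tau,\kappa^\pm)V^\pm$, viewing $\Omega\times S^1$ as a subset of $\R^4$. As there is no cancellation, almost every curve is directed by the field $(\tau,\kappa^\pm)$. Its projection on $\Omega$ is thus a $C^{1,1}$ curve with curvature $\kappa^\pm$.

We cut these projections into arcs with total turning at most $1$, which are simple. For each $l$ the resulting measure is still finite. Summing over $l$ defines $\gamma^\pm$, and points 1 and 3 hold.

The turning of these curves is carried by $F$, since it is bounded by $5|g|$. Point 4 then follows from (\ref{frame}) and Proposition \ref{hencky}, after a negligible set of curves has been removed.

\subsection{Proof of point 2}
Assume that ${\cal H}^1(\Sigma)=0$. The projection $Z$ of $\Sigma$ on the $k$-th axis is compact and negligible. We can choose smooth functions $\rho_j$ on $\R$ such that $\rho_j\to0$ uniformly, $0\le\rho_j'\le1$, and $\rho_j'\to{\bf 1}_Z$ pointwise. Test the equilibrium equation with $\rho_j(x_k)X(x)$, where $X\in C_c^\infty$, and let $j\to\infty$. We find that the $k$-th column of $\sigma^+-\sigma^-$ vanishes on $\{x_k\in Z\}$, which contains $\Sigma$.

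Hence $\sigma^+=\sigma^-$ on $\Sigma$. Removing this common part does not affect the equilibrium, so by minimality it is zero. Thus $\sigma^\pm=\sigma_{\gamma^\pm}$ in $\R^2$, and the proof of Theorem \ref{T2} is complete. \qed

\end{document}
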